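\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\title{\textbf{Sharp conditions for super-density and for monotonicity of vortices in two-component Bose-Einstein condensate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A vortex in a miscible two-component condensate is called a super-density vortex if its total density somewhere exceeds the equilibrium value. The known condition for this comes from the asymptotics at large distances. For a vortex in the first component only, it requires strong repulsion, $g_{12}>g_{22}$. We prove that super-density occurs at arbitrarily weak repulsion. For a singly quantized vortex and $m_2\le m_1$, it occurs at some concentration if and only if $g_{12}>0$ and $m_1(g_{11}-g_{12})>m_2(g_{22}-g_{12})$. For vortices with two circulations we disprove the conjecture of Alama and Gao that the asymptotics determines the range of monotonic profiles. We prove the corrected statement, with the optimal constant. Explicit conditions for the reversal of rotation inside the vortex are also obtained.
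\end{abstract}

The density of a one-component Bose-Einstein condensate (BEC) grows monotonically from the axis of a vortex, and the profile is universal~\cite{HH,CEQ}. In a mixture the profiles depend on the masses $m_i$, the interaction constants $g_{ij}$ and the equilibrium densities $n_{i0}$. Vortices whose core is filled by the second component were studied in~\cite{ABM,Eto}, and for unbalanced mixtures in~\cite{GPSR}.

Ivashin and Poluektov~\cite{IP} found ``super-density vortices'', in which the total density exceeds $n_{10}+n_{20}$. They also found vortices that rotate in opposite directions near the axis and far from it. They used numerical solutions and the sign of the $r^{-2}$ term of the density at large distances. For a vortex in the first component alone this term is positive exactly when $g_{12}>g_{22}$. (This is their condition $u>u_*$; the sign in Eq.~(20) of~\cite{IP} is reversed relative to their Eq.~(18).)

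The closest rigorous results are due to Alama and Gao~\cite{AG1}. They proved existence, uniqueness and the asymptotic expansion of the profiles, and monotonicity of each profile for attraction and for one circulation. For two circulations and repulsion they obtained monotonicity in an unspecified interval of small $g_{12}$. In~\cite[Sec.~2]{AG2} they conjectured that for winding numbers $(1,1)$ both profiles increase in the whole range where the $r^{-2}$ terms are negative:
\begin{equation}\label{conj}
0<g_{12}<B_*=\min\{A_+,A_-\},\qquad A_+=\frac{m_1}{m_2}g_{11},\quad A_-=\frac{m_2}{m_1}g_{22}.
\end{equation}
We know of no later work that decides this conjecture or improves the condition for super-density.

In this paper we show that the $r^{-2}$ term gives the wrong threshold in both problems, and we find sharp conditions. For winding numbers $(1,0)$ and $m_2\le m_1$, super-density is possible if and only if
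\begin{equation}\label{crit}
g_{12}>0,\qquad m_1(g_{11}-g_{12})>m_2(g_{22}-g_{12}).
\end{equation}
For winding numbers $(1,1)$ the conjecture fails whenever $A_+\ne A_-$. The correct universal range of monotonicity is $g_{12}\le B_*/k_1$, where $k_1>1$ is a constant determined by the one-component vortex. All the results are proved analytically. They concern stationary axially symmetric solutions, and stability is not discussed.

In the first section we write the Gross-Pitaevskii (GP) equations and derive a comparison principle. In the second section we state the criterion for super-density and prove that~(\ref{crit}) is sufficient. Its necessity is proved in the third section. The fourth section treats the monotonicity of vortices with two circulations. In the fifth section we consider the total density and the mass flux for winding numbers of equal magnitude.

\section{Gross-Pitaevskii equations for vortex and comparison of solutions}

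We assume throughout that the homogeneous mixture is stable: $g_{11},g_{22}>0$ and $g_{12}^2<g_{11}g_{22}$. The wave functions are $\Phi_i=\phi_i(r)e^{\pm il_i\varphi}$ with $\phi_i>0$ for $r>0$ and integer $l_i\ge0$. We introduce
\[
a_i=\frac{2m_ig_{ii}}{\hbar^2},\qquad b_i=\frac{2m_ig_{12}}{\hbar^2},\qquad \alpha_i=a_i-b_i,\qquad D=a_1a_2-b_1b_2>0.
\]
The deviations of the densities are $\delta_i=\phi_i^2-n_{i0}$, and $N=\delta_1+\delta_2$. Super-density means that $N>0$ at some point. The GP equations are
\begin{equation}\label{gp}
\Delta\phi_i=\Big(\frac{l_i^2}{r^2}+V_i\Big)\phi_i,\qquad
V_i=a_i\delta_i+b_i\delta_j=\alpha_i\delta_i+b_iN\quad(j\ne i),
\end{equation}
where $\Delta=d^2/dr^2+r^{-1}d/dr$. Direct substitution gives
\begin{equation}\label{DN}
DN=\alpha_2V_1+\alpha_1V_2.
\end{equation}
If $g_{12}>0$, then $D>0$ implies that at least one $\alpha_i$ is positive.

By~\cite[Prop.~1.1, Thm.~3.2]{AG1}, the system~(\ref{gp}) has exactly one positive solution with $\delta_i\to0$ at infinity that is regular on the axis. It satisfies $\phi_i\sim C_ir^{l_i}$, $C_i>0$, as $r\to0$, and $\delta_i=O(r^{-2})$, $\phi_i'=O(r^{-3})$ as $r\to\infty$.\footnote{The a priori bound in Prop.~2.1 of the arXiv version of~\cite{AG1} is printed with a minimum of two constants where its proof gives the maximum. As printed it would exclude super-density for equal masses, in conflict with Thm.~3.2 of the same paper. The existence proof needs only boundedness.} We write $F_l$ for the one-component profile,
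\[
\Delta F_l=\big(l^2/r^2+F_l^2-1\big)F_l,\qquad F_l(0)=0,\quad F_l(\infty)=1.
\]
It is unique and strictly increasing, and $F_l'=l^2r^{-3}+O(r^{-5})$~\cite{HH,CEQ,AG1}.

Our main tool is the following \emph{comparison principle}. Let $g_{12}\ge0$. Let $h_1,h_2$ be positive functions that behave on the axis like positive multiples of $r^{l_i}$, with $h_i^2-n_{i0}=O(r^{-2})$ and $h_i'$ bounded at infinity. Denote by $V_i[h]$ the potentials calculated from $h_1,h_2$. If
\begin{equation}\label{comp}
\frac{\Delta h_1}{h_1}\ge\frac{l_1^2}{r^2}+V_1[h],\qquad
\frac{\Delta h_2}{h_2}\le\frac{l_2^2}{r^2}+V_2[h],
\end{equation}
then $\phi_1\ge h_1$ and $\phi_2\le h_2$. The indices may be interchanged, and the constant $\sqrt{n_{i0}}$ is also allowed as the upper function.

The proof follows the method of Brezis and Oswald~\cite{BO}, which was applied to the uniqueness problem for this system in~\cite{AG1}. For positive $f$ and $h$ put $w=f'/f-h'/h$. Then
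\[
\frac1r\big[r(f^2-h^2)w\big]'=(f^2-h^2)\Big(\frac{\Delta f}{f}-\frac{\Delta h}{h}\Big)+(f^2+h^2)w^2 .
\]
We integrate over the set where $f>h$. For the functions described above the boundary terms vanish, so
\begin{equation}\label{pic}
\int_0^\infty(f^2-h^2)_+\Big(\frac{\Delta f}{f}-\frac{\Delta h}{h}\Big)r\,dr\le0.
\end{equation}
Put $w_1=(h_1^2-\phi_1^2)_+$ and $w_2=(\phi_2^2-h_2^2)_+$. From~(\ref{comp}), (\ref{pic}) and the Cauchy inequality we get $a_1\|w_1\|\le b_1\|w_2\|$ and $a_2\|w_2\|\le b_2\|w_1\|$ in $L^2(r\,dr)$. Since $D>0$, both functions vanish, which proves the principle.

Inequality~(\ref{pic}) also gives a \emph{scalar comparison}: if $\Delta f/f-\Delta h/h\ge a(f^2-h^2)$ with $a>0$, then $f\le h$.

Finally, since $\phi_i$ is a positive solution of~(\ref{gp}),
\begin{equation}\label{pos}
\int_0^\infty\Big[\chi'^2+\Big(\frac{l_i^2}{r^2}+V_i\Big)\chi^2\Big]r\,dr=\int_0^\infty\phi_i^2\big[(\chi/\phi_i)'\big]^2r\,dr\ge0
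\end{equation}
for every Lipschitz $\chi$ with compact support. The support must avoid the axis if $l_i\ne0$.

\section{Super-density vortices with one circulation}

In this section and the next, $l_1=1$ and $l_2=0$. The second inequality in~(\ref{crit}) means $\alpha_1>\alpha_2$. We prove the following statements.

1) If $g_{12}\le0$, then $N\le0$ everywhere.

2) If $g_{12}\ge g_{22}$, then super-density occurs for all $n_{10},n_{20}$.

3) If $0<g_{12}<g_{22}$ and $\alpha_1>\alpha_2$, then super-density occurs for all sufficiently small $n_{20}/n_{10}$. More precisely, for $n_{20}<n_{10}$ and $R=(a_1n_{20})^{-1/2}$,
\begin{equation}\label{excess}
2\pi\int_0^RN\,r\,dr\ \ge\ \frac{\pi(\alpha_1-\alpha_2)}{D}\ln\frac{n_{10}}{n_{20}}-C,
\end{equation}
where $C$ depends only on the masses and the interaction constants.

4) If $g_{12}>0$, $\alpha_1\le\alpha_2$ and $m_2\le m_1$, then $N<0$ everywhere, for all $n_{10},n_{20}$.

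In case 2) we have $\alpha_2\le0<\alpha_1$. Thus~(\ref{crit}) is sufficient for all masses, and it is necessary for $m_2\le m_1$.

For statement 1) put $S_i=\sup\delta_i\ge0$. At a positive maximum of $\delta_i$ we have $V_i\le0$. Hence $a_iS_i\le|b_i|S_j$, and $D>0$ gives $S_1=S_2=0$.

From now on $g_{12}>0$. Comparison with the constants $\sqrt{n_{i0}}$ gives the known inequalities~\cite{AG1}
\begin{equation}\label{signs}
\delta_1\le0\le\delta_2.
\end{equation}
In case 2), suppose that $N\le0$ everywhere. Then $V_2=\alpha_2\delta_2+b_2N\le0$, so $\phi_2$ is a positive superharmonic function on the plane and is therefore constant. Then $\delta_2=0$ and $V_2=b_2\delta_1=0$, which contradicts $\phi_1(0)=0$.

We turn to statement 3), where $\alpha_1>\alpha_2>0$. We choose the units of density and length so that $n_{10}=1$ and $a_1=1$, and put $n_{20}=\nu<1$. Positive constants $c,C$ do not depend on $\nu$.

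First we bound $\delta_i$. Choose $\kappa$ with $b_2/a_2<\kappa<a_1/b_1$, and then $\lambda$ such that $\lambda^2(a_1-b_1\kappa)\ge4$ and $\lambda^2(a_2\kappa-b_2)\ge1$. We take
\[
h_1^2=1-\sigma,\qquad h_2^2=\nu+\kappa\sigma,\qquad \sigma=\frac{\lambda^2}{r^2+\lambda^2}.
\]
Here $h_1$ is the usual rational trial profile of a vortex~\cite{F}. With $e=\kappa\sigma/h_2^2\in(0,1)$ we find
\begin{gather*}
\frac{\Delta h_1}{h_1}-\frac1{r^2}=-\frac{\sigma(1+3\sigma)}{\lambda^2}\ge-\frac{4\sigma}{\lambda^2},\\
\frac{\Delta h_2}{h_2}=\frac{\sigma}{\lambda^2}\big[e(1-3\sigma)+e(1-e)(1-\sigma)\big]\le\frac{\sigma}{\lambda^2}.
\end{gather*}
So~(\ref{comp}) holds, and together with~(\ref{signs}) it gives
\begin{equation}\label{unif}
|\delta_i|+|V_i|\le\frac{C}{1+r^2}.
\end{equation}

Next we show that the core stays filled as $\nu\to0$. Since $V_1\ge\delta_1$, the scalar comparison gives $\phi_1\le F_1$. Let $\chi=1$ for $r\le1$, $\chi=\ln(L/r)/\ln L$ for $1\le r\le L$, and $\chi=0$ for $r\ge L$. By~(\ref{pos}) with $i=2$,
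\[
a_2\int_0^L\delta_2\chi^2r\,dr\ge b_2\int_0^1(1-F_1^2)r\,dr-\frac1{\ln L}.
\]
We fix $L$ so that the right side is positive. Then $\phi_2\ge c$ at some point of $[0,L]$. Since $V_2$ is uniformly bounded, the Harnack inequality gives $\phi_2(1)\ge c$. On the other hand,~(\ref{unif}) gives $\phi_2(R)\le C/R$ at $R=\nu^{-1/2}$.

The functions $P_i=r\phi_i'/\phi_i$ satisfy
\begin{equation}\label{ric}
rP_i'+P_i^2=l_i^2+r^2V_i,\qquad P_i(0)=l_i.
\end{equation}
The right side is smaller than some $C^2>1$. Hence $P_i$ cannot rise above $C$. If it fell below $-C$, it would reach $-\infty$ at a finite radius. Thus $|P_i|\le C$. We divide~(\ref{ric}) by $r$ and integrate, using $P_1^2\ge0$ and $P_2^2\ge-2P_2-1$:
\begin{gather*}
\int_1^RV_1\,r\,dr\ge-\ln R-C,\\
\int_1^RV_2\,r\,dr\ge2\ln\frac{\phi_2(1)}{\phi_2(R)}-\ln R-C\ge\ln R-C.
\end{gather*}
Substitution into~(\ref{DN}) gives~(\ref{excess}), because the interval $r<1$ contributes a bounded amount. Statement 3) is proved.

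In case 3) the $r^{-2}$ term of $N$ is negative. Nevertheless, the number of excess particles per unit length inside the radius $R$ grows without limit as the second component is diluted. The asymptotics at infinity does not detect this excess.

\section{Absence of super-density}

We now prove statement 4). Since $N(\infty)=0$, it is enough to show that $\Delta N>0$ wherever $N\ge0$. Indeed, $N$ then has no nonnegative maximum, and so it is negative everywhere.

At a point with $N\ge0$ we have $\delta_2\ge|\delta_1|$ and $V_i\ge\alpha_i\delta_i$. For $\alpha_2>0$ it follows that
\begin{equation}\label{lapN}
\frac12\Delta N\ge\frac{\phi_1^2}{r^2}+\phi_1^2V_1+\phi_2^2V_2\ge\frac{\phi_1^2}{r^2}+|\delta_1|\big(\alpha_2\phi_2^2-\alpha_1\phi_1^2\big).
\end{equation}
On the axis the right side is positive. By~(\ref{signs}) it is positive at all such points if $\alpha_1n_{10}\le\alpha_2n_{20}$. This last condition therefore excludes super-density for any masses.

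In case 4) we have $\alpha_2>0$, so it remains to consider $0<\alpha_1\le\alpha_2$ and $n_{20}<n_{10}$. We now choose units in which $n_{10}=1$ and $\alpha_1=1$, and put $n_{20}=\nu<1$. We will prove that
\begin{equation}\label{ratio}
\frac{\phi_2^2}{\phi_1^2}\le\nu+\frac{M}{r^2},\qquad M=\frac{1+\nu}{1-\nu}.
\end{equation}
This inequality implies $N<0$. Indeed, where $N\ge0$ its left side is at least $(\nu+|\delta_1|)/(1-|\delta_1|)$, and hence $(1-\nu)|\delta_1|r^2<1$. Since $\alpha_2\phi_2^2\ge\nu\phi_1^2$, the right side of~(\ref{lapN}) is then at least $\phi_1^2[r^{-2}-(1-\nu)|\delta_1|]>0$.

It suffices to prove~(\ref{ratio}) for the symmetric system
\begin{equation}\label{sym}
V_1=\delta_1+bN,\qquad V_2=\delta_2+bN,\qquad b=b_1.
\end{equation}
To see this, let $\phi_i^*$ be its solution. By the argument just given, $N^*<0\le\delta_2^*$. The assumption $m_2\le m_1$ means $b_2\le b$, so $\alpha_2\delta_2^*+b_2N^*\ge\delta_2^*+bN^*$. Thus the pair $\phi_i^*$ satisfies~(\ref{comp}) for the original system. Hence $\phi_2/\phi_1\le\phi_2^*/\phi_1^*$.

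For the system~(\ref{sym}) we seek comparison functions whose ratio is exactly the right side of~(\ref{ratio}):
\begin{equation}\label{bar}
h_1^2=\frac{\tau}{\tau+y(\tau)},\qquad h_2^2=\frac{\nu\tau+M}{\tau+y(\tau)},\qquad\tau=r^2.
\end{equation}
We determine $y$ by requiring equality in the first condition of~(\ref{comp}). Put
\[
\gamma=1+b(1+\nu),\qquad y_\infty=(1+bM)/\gamma\ge1.
\]
For $g=h_1/r=(\tau+y)^{-1/2}$ this requirement is a radial equation in four dimensions,
\begin{equation}\label{geq}
\frac{d^2g}{dr^2}+\frac3r\frac{dg}{dr}=\big[\gamma(r^2g^2-1)+bMg^2\big]g.
\end{equation}
Until the end of the proof of~(\ref{ratio}), primes denote $d/d\tau$. The left side of~(\ref{geq}) minus the right side equals $-g^3E[y]$, where
\[
E[y]=2\tau y''+4y'+3-\frac{3\tau(1+y')^2}{\tau+y}-\gamma(y-y_\infty).
\]
For the constant $y=y_\infty+3/\gamma$ we have $E\le0$. For $y=y_\infty+k/(1+\tau)$ with $k=3/(5\gamma)$ we have $|1+y'|\le1$ and $y\ge1$, so
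\[
E\ge-\frac{4k}{(1+\tau)^3}+\frac{3}{1+\tau}-\frac{\gamma k}{1+\tau}\ge0.
\]
These two functions give an ordered subsolution and supersolution of~(\ref{geq}). We solve between them in balls of increasing radius~\cite{S} and pass to the limit. This gives a smooth solution of $E[y]=0$ on $[0,\infty)$ with
\begin{equation}\label{ybound}
\frac{3}{5(1+\tau)}\le\gamma(y-y_\infty)\le3.
\end{equation}

This solution is nonincreasing. We write its equation as
\[
2\tau y''+4y'-\frac{3\tau y'(2+y')}{\tau+y}=y\,\Gamma,\qquad\Gamma=\gamma\Big(1-\frac{y_\infty}{y}\Big)-\frac3{\tau+y}.
\]
By~(\ref{ybound}), $y'(0)\le0$. Suppose that $y'>0$ on a maximal interval $(\tau_1,\tau_2)$. Then $y'(\tau_1)=0$ and $\Gamma(\tau_1)\ge0$, and $\Gamma$ strictly increases on this interval. A finite $\tau_2$ would require $\Gamma(\tau_2)\le0$, which is impossible. If $\tau_2=\infty$, then $(\tau^2y')'\ge c\tau$ for large $\tau$ and $y$ is unbounded, contrary to~(\ref{ybound}). Thus $y'\le0$.

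It remains to check the second condition of~(\ref{comp}). Put $s=M/(\nu\tau+M)$ and $t=1-s=\nu\tau s/M$. From~(\ref{bar}),
\begin{gather*}
\frac{\Delta h_2}{h_2}=V_1[h]+\frac1\tau\Big(2-t^2-2s\,\frac{y-\tau y'}{\tau+y}\Big),\\
V_2[h]=V_1[h]+\frac{M+(1-\nu)y}{\tau+y}.
\end{gather*}
Using $y'\le0$, we obtain
\[
(\tau+y)\Big(V_2[h]-\frac{\Delta h_2}{h_2}\Big)\ge\Theta\equiv t^2+M-2+\omega y,\qquad\omega=1-\nu-\frac{2\nu s}{M}.
\]
Here $0<\omega\le1-\nu$. With $\Lambda=1/(1-\nu)$ we can write
\[
\Theta=t^2+\frac{4\nu^2}{1-\nu^2}+\frac{2\nu t}{1+\nu}+\omega(y-\Lambda).
\]
This is positive if $y\ge\Lambda$. If $y<\Lambda$, we use $\gamma\ge1$, the identity $\gamma(\Lambda-y_\infty)=\Lambda-1$ and~(\ref{ybound}):
\[
\omega(y-\Lambda)\ge(1-\nu)\gamma(y-\Lambda)\ge\frac{3(1-\nu)}{5(1+\tau)}-\nu.
\]
With $z=\nu\tau$ this gives
\begin{equation}\label{last}
1+\frac\Theta\nu\ge\frac{t^2}{\nu}+4\nu+\frac{2t}{1+\nu}+\frac{3(1-\nu)}{5(\nu+z)}.
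\end{equation}
The right side exceeds unity if $\nu\ge1/4$. If $\nu<1/4$, then $M<5/3$ and $t\ge3z/(3z+5)$. For $z\ge1$ we have $t\ge3/8$, and the right side is at least $9/16+3/5>1$. For $z<1$ we have $t\ge3z/8$, and it is at least
\[
\frac35(\nu+z)+\frac{9}{20(\nu+z)}\ge2\sqrt{\frac{27}{100}}>1.
\]
Thus $\Theta>0$, and the functions~(\ref{bar}) satisfy~(\ref{comp}). This proves~(\ref{ratio}) and statement 4).

Some restriction on the masses is needed in statement 4). Fix $n_{10}=1$, $\alpha_1=\alpha_2=1$ and $b_1>0$, and let $b_2/b_1=m_2/m_1\to\infty$ and $\nu\to0$. Suppose that $N\le0$ along such a sequence. Then $0\le\delta_2\le1$ and $V_1\le\delta_1$, so $F_1\le\phi_1\le1$. By~(\ref{pos}) with $i=2$, $b_2N$ is locally bounded in $L^1$, and so $N\to0$. Consequently $\phi_1\to F_1$ and $\phi_2\to h=\sqrt{1-F_1^2}$. The inequality $\Delta\phi_2\le\delta_2\phi_2$ becomes $\Delta h\le h^3$ in the sense of distributions. However, the expansion $F_1=1-\frac12r^{-2}-\frac98r^{-4}+O(r^{-6})$~\cite{CEQ} gives $h=r^{-1}+r^{-3}+O(r^{-5})$. On test functions dilated to large distances, $\Delta h-h^3$ therefore has the positive leading term $6r^{-5}$. This contradiction shows that a very heavy second component produces super-density even at $\alpha_1=\alpha_2$.

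\section{Monotonicity of vortices with two circulations}

Now let $l_1,l_2\ge1$ and $g_{12}>0$. We define
\[
k_l=\sup_{r>0}\,r^3F_l(r)F_l'(r).
\]
This number is finite, and $k_l>l^2$. Otherwise integration would give $1-F_l^2\le l^2/r^2$, and $F_l$ would be a bounded nonconstant subharmonic function on the plane. We prove three statements.

5) Both profiles satisfy $\phi_i'>0$ for $r>0$, at any densities, if
\begin{equation}\label{mono}
g_{12}\le\min\Big\{\frac{l_1^2}{k_{l_2}}A_-,\ \frac{l_2^2}{k_{l_1}}A_+\Big\}.
\end{equation}
In particular, there is no super-density in this range.

6) Neither constant in~(\ref{mono}) can be increased. If $g_{12}>l_1^2A_-/k_{l_2}$, then $\phi_1$ is not monotonic for all sufficiently large $g_{11}$, the other parameters being fixed. The same holds with the components interchanged.

7) Let $l_1=l_2$ and $A_+\ne A_-$, and fix any densities. For all $g_{12}<B_*$ close enough to $B_*$, one of the profiles exceeds its equilibrium value.

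Each of statements 6) and 7) disproves the conjecture~(\ref{conj}). Note that~(\ref{mono}) is equivalent to $b_1k_{l_2}\le a_2l_1^2$ and $b_2k_{l_1}\le a_1l_2^2$.

We begin with one component in an external potential. Let $a,n>0$ and $l\ge1$. Let $W$ be bounded and continuously differentiable for $r>0$, with $W(\infty)=0$ and $0\le W'\le2l^2/r^3$. We claim that the equation
\begin{equation}\label{scal}
\Delta\phi=\big[l^2/r^2+W+a(\phi^2-n)\big]\phi
\end{equation}
has a unique solution with $\sqrt n\,F_l(\sqrt{an}\,r)\le\phi\le\sqrt n$, and that this solution satisfies
\begin{equation}\label{key}
0<a\,r^3\phi\phi'\le k_l.
\end{equation}

By scaling we take $a=n=1$. Since $-l^2/r^2\le W\le0$, the functions $F_l$ and $1$ are a subsolution and a supersolution. This gives existence, and the scalar comparison gives uniqueness. Interior derivative estimates give $\phi'=O(r^{-2})$ at infinity.

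Suppose that $\phi'<0$ on a maximal interval $(r_1,r_2)$. Then $0<r_1<r_2<\infty$ and $\Delta\phi(r_1)\le0\le\Delta\phi(r_2)$. This is impossible, because the bracket in~(\ref{scal}) strictly decreases on the interval. So $\phi'\ge0$. The strong maximum principle for the differentiated equation, whose source term $(W'-2l^2/r^3)\phi$ is nonpositive, gives $\phi'>0$.

For the upper bound in~(\ref{key}) we compare $\phi$ and $F_l$ at equal values of $r\phi$. We take $x=\ln(r\phi)\in(-\infty,\infty)$ as the independent variable and put
\[
X=e^{2x},\qquad P=\frac{r\phi'}{\phi},\qquad H=2P-r^2(W+\phi^2-1).
\]
Then $r^3\phi\phi'=XP$ and $r\,d/dr=(1+P)\,d/dx$. Equation~(\ref{scal}) gives
\begin{align}
(1+P)P_x&=l^2-P^2+2P-H,\label{P}\\
H_x&=G(P,X)-\frac{r^3W'}{1+P},\qquad G=\frac{2(l^2-P^2-XP)}{1+P}.\label{H}
\end{align}
The function $G$ is strictly decreasing in $P\ge0$. Also $(P,H)\to(l,2l)$ as $x\to-\infty$, and $P\to0$ as $x\to\infty$.

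Let $\tilde P\ge0$ and $\tilde H$ have the same limits and satisfy~(\ref{P}) and $\tilde H_x\ge G(\tilde P,X)$. We show that $P\le\tilde P$. Suppose that $P>\tilde P$ on a maximal interval $(x_1,x_2)$. By~(\ref{H}) and $W'\ge0$, the difference $H-\tilde H$ strictly decreases there. At the left end it is nonpositive: this follows from~(\ref{P}) if $x_1$ is finite, and from the limits otherwise.

If $x_2$ is finite, then $H<\tilde H$ at $x_2$, and~(\ref{P}) gives $(P-\tilde P)_x>0$ there. This is impossible. If $x_2=\infty$, then~(\ref{P}) shows that the derivative of $(1+P)^2-(1+\tilde P)^2$ is eventually larger than a positive constant. This contradicts $P,\tilde P\to0$.

Taking the pair $\tilde P,\tilde H$ that corresponds to $F_l$, we obtain $XP\le X\tilde P\le k_l$. This proves~(\ref{key}).

The same argument bounds $k_1$ explicitly. For $l=1$ take $\tilde P=K/(K+X)$ and $\tilde H=1+4\tilde P-\tilde P^2-2\tilde P^3$. These satisfy~(\ref{P}), and $\tilde H_x\ge G$ is equivalent to
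\[
K\ge1+(5\tilde P-8\tilde P^3)+(2\tilde P^2-6\tilde P^4).
\]
The two brackets are at most $\frac{10}{3}\sqrt{5/24}<1.53$ and $1/6$. So $K=2.7$ is admissible, and
\[
1<k_1\le2.7.
\]

To prove statement 5), we start from $\phi_2=\sqrt{n_{20}}$ and solve the two GP equations alternately. Each has the form~(\ref{scal}) with $W=b_i\delta_j$. By~(\ref{key}) and~(\ref{mono}), at every step
\[
0\le W'=2b_i\phi_j\phi_j'\le\frac{2b_ik_{l_j}}{a_jr^3}\le\frac{2l_i^2}{r^3},
\]
so the process can be continued. By the scalar comparison, a larger $W$ gives a smaller solution. Hence the iterates of $\phi_2$ decrease and those of $\phi_1$ increase. They stay between the uncoupled profiles
\[
\hat F_i=\sqrt{n_{i0}}\,F_{l_i}(\sqrt{a_in_{i0}}\,r)
\]
and the constants $\sqrt{n_{i0}}$. They converge locally, with first derivatives, to a solution of~(\ref{gp}), which is the vortex by uniqueness. The limit potentials obey the same bounds, so~(\ref{key}) holds for both components. Statement 5) is proved.

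For statement 6), suppose that $\phi_1$ is nondecreasing along a sequence $a_1\to\infty$. Then $\delta_1\le0$, and the scalar comparison gives $\phi_2\ge\hat F_2$. At a positive maximum of $\delta_2$ we have $V_2\le0$, so $a_2\delta_2\le b_2n_{10}$ everywhere. Now~(\ref{pos}) with $i=1$ gives $a_1\int|\delta_1|\chi^2r\,dr\le C(\chi)$. Since $\delta_1$ is monotonic, it tends to zero locally uniformly for $r>0$.

A subsequence of $\phi_2$ converges locally to a bounded solution of the uncoupled equation that is not smaller than $\hat F_2$. This solution vanishes on the axis, because it is bounded and $l_2\ge1$. It cannot exceed $\sqrt{n_{20}}$, since it would then be increasing and subharmonic from some radius on, and hence unbounded. Thus it equals $\hat F_2$. We now pass to the limit, in the sense of distributions, in the equation
\[
a_1(\phi_1^2-n_{10})\phi_1=\Delta\phi_1-\big(l_1^2/r^2+b_1\delta_2\big)\phi_1.
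\]
On any compact interval of $r>0$ the left side is nondecreasing once $3\phi_1^2>n_{10}$ there. The term $\Delta\phi_1$ tends to zero. Hence $l_1^2/r^2+b_1\hat F_2^2$ is nonincreasing. This means $b_1k_{l_2}\le a_2l_1^2$, contrary to the assumption of statement 6).

For statement 7) let $A_+>A_-$. At $g_{12}=B_*$ we have $b_1=a_2$ and $a_1>b_2$, so $D>0$ and $V_1-V_2=(a_1-b_2)\delta_1$. Therefore
\[
(a_1-b_2)\int_0^\infty\phi_1\phi_2\,\delta_1\,r\,dr=\big[r(\phi_2\phi_1'-\phi_1\phi_2')\big]_0^\infty=0.
\]
Since $\delta_1<0$ near the axis, it is positive somewhere else. Now suppose that $\delta_1,\delta_2\le0$ along a sequence $g_{12}\uparrow B_*$. Then $\hat F_i\le\phi_i\le\sqrt{n_{i0}}$, and a subsequence converges to the vortex at $g_{12}=B_*$. That vortex would have $\delta_1\le0$, which is a contradiction.

\section{Total density and mass flux for winding numbers of equal magnitude}

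Let $l_1=l_2=l\ge1$ and $g_{12}>0$. Put
\[
q_i=a_in_{i0}+b_in_{j0}=2m_i\mu_i/\hbar^2,
\]
where $\mu_i$ are the chemical potentials, and number the components so that $q_1\ge q_2$. Since $F_l$ is increasing, the functions $h_i=\sqrt{n_{i0}}\,F_l(\sqrt{q_i}\,r)$ satisfy~(\ref{comp}). Hence
\begin{equation}\label{order}
\frac{\phi_1}{\sqrt{n_{10}}}\ge F_l(\sqrt{q_1}\,r)\ge F_l(\sqrt{q_2}\,r)\ge\frac{\phi_2}{\sqrt{n_{20}}}.
\end{equation}

It follows that for equal masses these vortices never have super-density. In this case $b_1=b_2$, so $\alpha_1n_{10}-\alpha_2n_{20}=q_1-q_2\ge0$, and hence $\alpha_1>0$. By~(\ref{order}), $\delta_2<0$. At a point where $N\ge0$ we have $\delta_1\ge|\delta_2|$, and
\[
\tfrac12\Delta N>\alpha_1\phi_1^2\delta_1+\alpha_2\phi_2^2\delta_2\ge|\delta_2|\big(\alpha_1n_{10}-\alpha_2\phi_2^2\big)\ge0.
\]
So $N<0$ everywhere. For $g_{12}\le0$ the proof of statement 1) applies without change.

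When the components rotate in opposite directions, the mass flux density is $J=\pm\hbar l(\phi_1^2-\phi_2^2)/r$. If $n_{10}\ge n_{20}$, then by~(\ref{order}) it does not change sign. Near the axis~(\ref{order}) gives $\lim_{r\to0}\phi_1^2/\phi_2^2\ge(n_{10}/n_{20})(q_1/q_2)^l$. Therefore the rotation near the axis is opposite to that at large distances whenever
\begin{equation}\label{rev}
1<\frac{n_{20}}{n_{10}}<\Big(\frac{m_1\mu_1}{m_2\mu_2}\Big)^l.
\end{equation}

In the parameters of~\cite{IP}, $q_1/q_2=\zeta^2(1+u\eta)/(1+u/\eta)$. For Fig.~4a of that paper $q_1/q_2=116/61$ and $n_{10}>n_{20}$, so there is no reversal. For Fig.~4b, $q_1/q_2=62/37$ and $n_{20}/n_{10}=3/2$, so~(\ref{rev}) holds. This proves both numerical observations.

\section{Conclusion}

The asymptotics at large distances does not determine the structure of a two-component vortex. For a vortex with one quantum of circulation, super-density does not require $g_{12}>g_{22}$. It appears under the weaker condition~(\ref{crit}) when the non-rotating component is dilute, and the number of excess particles then grows at least logarithmically. For $m_2\le m_1$ this condition is also necessary. For $m_2>m_1$ it remains sufficient, but it is not always necessary, and we have not found the exact boundary in that case.

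For equal masses, as in mixtures of hyperfine states of one isotope, this decides which vortices with winding numbers $0,\pm1$ can have super-density. It is possible exactly when the components repel each other, only one of them rotates, and the rotating one has the larger self-interaction constant.

For two circulations, monotonicity can be lost while both $r^{-2}$ terms are still negative, so the conjecture of Alama and Gao is false. Monotonicity always holds in the range~(\ref{mono}), whose constants are optimal. For singly quantized components this range is $g_{12}\le B_*/k_1$, with $1<k_1\le2.7$.

\end{document}
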